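\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\simp}{simp}
\DeclareMathOperator{\scan}{sc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flat Bundles, Scanning and the Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

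\begin{abstract}
We give a short proof of Lott's index theorem for flat $\fB$-vector bundles.
It uses no heat kernels, controlled K-theory or cobordism categories. The
argument also yields the Dwyer-Weiss-Williams formula in the algebraic
K-theory of an arbitrary ring.
\end{abstract}

\section{Introduction}

Let $\pi : M \to B$ be a smooth fiber bundle whose fiber $Z$ is a closed
manifold, and let $\cE$ be a flat bundle on $M$. Taking cohomology along the
fibers produces a virtual flat bundle
\[
\pi_*\cE = \sum_i (-1)^i \, \HH^i(Z; \cE|_Z)
\]
on $B$. How can its characteristic classes be read off from those of $\cE$?

For flat complex vector bundles and their odd-degree real classes, Bismut and
Lott \cite{BL} showed that one multiplies by the Euler class $e(TZ)$ of the
vertical tangent bundle and integrates over the fiber. Lott \cite{L} extended
this to noncommutative coefficients. In his setting, $\fB$ is a unital Fr\'echet
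locally $m$-convex $*$-algebra, continuously embedded as a dense
$*$-subalgebra of a $C^*$-algebra $\Lambda$ and closed under the holomorphic
functional calculus of $\Lambda$. Let $\overline{\Omega}_*(\fB)$ be the complex
of noncommutative differential forms modulo the closure of the graded
commutators, and put
\[
W_q = \overline{\Omega}_q(\fB)/d\,\overline{\Omega}_{q-1}(\fB).
\]
This space contains the noncommutative de Rham homology $\overline{H}_q(\fB)$.
A local system $\cE$ of finitely generated projective $\fB$-modules has a
Chern-Simons class $[CS(\cE)]$, recalled in Subsection \ref{sub:CS}. The
following is Lott's index theorem \cite[Theorem 1]{L}; see Remark
\ref{rem:coeff} concerning the coefficients.

\begin{theorem} \label{thm:main}
Let $\cE$ be a local system of finitely generated projective $\fB$-modules on
$M$. Assume that for every $b \in B$ the de Rham differential on
$\Omega(Z_b; \Lambda \otimes_{\fB} \cE)$ has closed image. Then the modules
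$\HH^i(Z_b; \cE)$ are finitely generated and projective, and
\[
[CS(\pi_*\cE)] = \int_Z e(TZ) \cup [CS(\cE)]
\quad \text{in} \quad
\bigoplus_{\substack{p > q \\ p+q \text{ odd}}} \HH^p(B; W_q).
\]
\end{theorem}

The Bismut-Lott formula is the case $\fB = \C$. Throughout, we take $B$ to be
compact, possibly with boundary. Nothing is lost in Theorem \ref{thm:main},
since every homology class is carried by a compact submanifold of codimension
zero.

As Lott pointed out, the formula is a consequence of a theorem of Dwyer,
Weiss and Williams \cite{DWW}. We prove that theorem too, in the following
form. Here $K_R^*$ is the cohomology theory defined by the algebraic K-theory
spectrum of $R$, and $\tr^*$ is the Becker-Gottlieb transfer.

\begin{theorem} \label{thm:K}
For any unital ring $R$ and any local system $\cE$ of finitely generated
projective $R$-modules on $M$,
\[
[R\pi_*\cE] = \tr^*[\cE] \quad \text{in } K_R^0(B).
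\]
\end{theorem}

We know of three earlier routes to Theorem \ref{thm:main}. Lott's uses
superconnections, local index theory, a pseudodifferential calculus over $\fB$
and large-time heat kernel estimates. That of \cite{DWW} first establishes an
index theorem for bundles of topological manifolds, by means of controlled
K-theory. The shortest is due to Raptis and Steimle \cite{RS1,RS2}. They extend
both sides to a cobordism category and then reduce to disk bundles. The
reduction rests on Genauer's determination \cite{Ge} of the homotopy type of
that category, a version with boundary of the Galatius-Madsen-Tillmann-Weiss
theorem \cite{GMTW}.

We show that no such homotopy type has to be computed. A family of domains
$\{\phi_y \le 0\} \subset \R^N$, cut into boxes by transverse grids, maps
directly to the $N$-th space of the K-theory spectrum. For the translates of a
tubular neighborhood of $M$, this map is the suspension of $[R\pi_*\cE]$.
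Deforming the defining function to its first-order Taylor polynomial turns the
same map into the transfer. Apart from the foundations of K-theory, the main
tools are Sard's theorem and the nerve theorem for open covers.

Several ingredients have earlier sources. The closest is the work of
B\"okstedt and Madsen \cite{BM}, who used spaces of transverse grids to deloop
the cobordism category and to map it to Waldhausen's iterated
$S_\bullet$-construction. Our Lemma \ref{lem:grids} is a variant of their
abstract transversality theorem. Beilinson \cite{Be} localized the K-theory
point of $R\Gamma$ by cutting sheaves along half-open sets. Scanning goes back
to Segal and McDuff (see \cite{Mc}), and Ebert \cite{Eb} applied it to the index
theory of Dirac operators. Our deformation is of the kind used in Connes'
tangent groupoid \cite[II.5]{Co}, and the comparison with a bundle of points
follows the pattern of \cite{AS}. What we add is the direct passage from the
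grid construction to the transfer.

In Section \ref{sec:classes} we fix a model for K-theory and show that $[CS]$
comes from a map of spectra. In Section \ref{sec:scan} we define the scanning
class of a family of domains and evaluate it on the translates of a compact
domain. In Section \ref{sec:bundles} we carry out the deformation and prove
the two theorems. No result of \cite{L} or \cite{DWW} is used.

Our subject is the index theorem alone. Theorems 2 and 3 of \cite{L} concern a
particular torsion form built from heat kernels, which we do not treat. Nor do
we treat the $A$-theory version of Theorem \ref{thm:K} proved in
\cite{DWW,RS2}.

\section{Flat Bundles and Characteristic Classes} \label{sec:classes}

This section collects standard material in the form in which we need it. From
now on, a \emph{local system} is a locally constant sheaf of finitely generated
projective left $R$-modules.

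\subsection{Algebraic K-Theory}

Let $\cP$ be the category of perfect cochain complexes of $R$-modules, that is,
those quasi-isomorphic to a bounded complex of finitely generated projective
modules. We impose a large bound on cardinalities and keep only one zero
object. The prefix $w$ indicates that the morphisms are restricted to
quasi-isomorphisms.

For $\bn = (n_1, \ldots, n_N)$, an object of $S_{\bn}\cP$ is a diagram in $\cP$
indexed by the tuples of pairs $(j_i,k_i)$ with $0 \le j_i \le k_i \le n_i$,
ordered componentwise. It is required that, in each variable separately,
$C(j,j) = 0$ and
\[
0 \to C(j,k) \to C(j,l) \to C(k,l) \to 0
\]
is exact for $j \le k \le l$. The realizations
$\bK_N = |\bn \mapsto wS_{\bn}\cP|$ form the K-theory spectrum $\bK$ of $R$
\cite[\S 1.3]{Wa}. Its iterated structure map
\begin{equation} \label{eq:structure}
|w\cP| \times [0,1]^N \longrightarrow \bK_N
\end{equation}
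has the following description. Regard $[0,1]^N$ as the realization of the
multisimplicial set of tuples of monotone maps $\theta_i : [n_i] \to [1]$. Then
$(P,\theta)$ goes to the diagram whose entry is $P$ when
$\theta_i(j_i) < \theta_i(k_i)$ for all $i$, and is zero otherwise.

For a space $X$, let $\simp(X)$ be the category of singular simplices
$\sigma : \Delta^k \to X$. There is a natural weak equivalence
$|\simp(X)| \to X$. So a contravariant functor $C : \simp(X) \to w\cP$ defines a
class $[C] \in K_R^0(X)$, whose suspension $\Sigma^N[C]$ is obtained by composing
with (\ref{eq:structure}). A local system $\cE$ gives the functor
$\sigma \mapsto \Gamma(\Delta^k, \sigma^*\cE)$, and hence the class $[\cE]$.
We use two foundational facts; see \cite[\S 1.3]{Wa} and
\cite[Chapters IV, V]{We}.

\begin{enumerate}
\item[(K1)] The class $[C]$ is invariant under natural quasi-isomorphisms and
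is additive in short exact sequences of functors.
\item[(K2)] Let $\mathcal{U}_n$ be the tautological local system on $BG_n$,
where $G_n$ is the discrete group $\Aut_R(R^n)$. The classes
$[\mathcal{U}_n] - [R^n]$ induce an isomorphism from
$\varinjlim \HH_*(BG_n)$ to the homology of the base component
$\Omega_0^\infty \bK$.
\end{enumerate}

We write $R\Gamma(X,\mathcal{F})$ for the complex of global sections of the
Godement resolution of a sheaf $\mathcal{F}$. It is exact in $\mathcal{F}$ and
functorial under pullback. Let $\pi : M \to B$ be a fiber bundle whose fiber is
a compact manifold, possibly with corners. Then $\sigma^*M$ is the product of a
simplex and the fiber. Hence
\[
C(\sigma) = R\Gamma(\sigma^*M, \cE)
\]
is a contravariant functor $\simp(B) \to w\cP$. Its class is
$[R\pi_*\cE] \in K_R^0(B)$. When $\pi$ is the identity, this is $[\cE]$.

\begin{lemma} \label{lem:truncate}
If the modules $\HH^i(Z_b;\cE)$ are finitely generated and projective, then
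$[R\pi_*\cE] = \sum_i (-1)^i [\HH^i(Z;\cE|_Z)]$.
\end{lemma}

\begin{proof}
The canonical truncations $\tau_{\le i}C$ are then perfect, and
$\tau_{\le i}C/\tau_{\le i-1}C$ maps quasi-isomorphically to $\HH^i(C)[-i]$.
The cone of an identity map is acyclic, so (K1) shows that a shift changes the
sign of a class. Now apply (K1) to the filtration by truncations.
\end{proof}

\subsection{Additive Classes}

Fix $p > 0$ and a rational vector space $W$. An \emph{additive class} assigns
an element $c(\cE) \in \HH^p(X;W)$ to each isomorphism class of local systems on
a compact manifold $X$, possibly with boundary. It must be natural under smooth
maps and satisfy $c(\cE \oplus \cE') = c(\cE) + c(\cE')$.

\begin{proposition} \label{prop:stable}
For every additive class $c$, there is a map of spectra
$\widehat{c} : \bK \to \Sigma^p HW$ such that $\widehat{c}\,[\cE] = c(\cE)$ for
all $\cE$.
\end{proposition}

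\begin{proof}
Finite complexes are homotopy equivalent to compact manifolds, and continuous
maps are homotopic to smooth ones. Also, $\HH^p(\,\cdot\,;W)$ of a CW complex is
the inverse limit over its finite subcomplexes. So $c$ extends to local systems
on all CW complexes. It vanishes on constant systems, as $p > 0$.

By (K2), the classes $c(\mathcal{U}_n)$ therefore define a homomorphism
\[
c : \HH_p(\Omega_0^\infty\bK;\Q) \to W.
\]
The Pontryagin product is induced by block sum, so additivity implies that $c$
annihilates products of classes of positive degree. By the Milnor-Moore theorem
\cite[Appendix]{MM}, such products and the Hurewicz image of $\pi_p\bK$ together
span $\HH_p(\Omega_0^\infty\bK;\Q)$.

Since $W$ is rational, $\HH^p(\bK;W) = \Hom(\pi_p\bK, W)$. Choose $\widehat{c}$
to agree with $c$ on $\pi_p\bK$. Being a map of spectra, $\widehat{c}$ is
additive and so also annihilates products. Thus
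$\widehat{c}\,[\mathcal{U}_n] = c(\mathcal{U}_n)$ for all $n$. Finally, on a
connected manifold any local system acquires free fibers after adding a
constant one, and this changes neither side.
\end{proof}

\subsection{Chern-Simons Classes} \label{sub:CS}

Take $R = \fB$. We recall the definition of $[CS]$ from
\cite[Subsections 2.3 and 4.1]{L}. Forms on a compact manifold $X$ with values
in $\overline{\Omega}_*(\fB)$ are bigraded, with $d = d^{1,0} + d^{0,1}$. View
$\cE$ as a flat bundle. Choose a $\fB$-valued Hermitian metric $h$ and a smooth
family of fiberwise connections
$\partial : \cE \to \Omega_1(\fB) \otimes_{\fB} \cE$. These choices form a
nonempty convex set. Let $\nabla$ be the sum of the flat connection and
$\partial$, let $\nabla^*$ be its adjoint with respect to $h$, and put
\[
CS = -\int_0^1 \Tr\left( (\nabla - \nabla^*) \,
e^{-(t\nabla + (1-t)\nabla^*)^2} \right) dt.
\]
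The usual transgression formula of Chern-Weil theory (see \cite{Ka}) reads
\begin{equation} \label{eq:transgress}
d\,CS = \Tr e^{-\nabla^2} - \Tr e^{-(\nabla^*)^2}.
\end{equation}
For $p > q$ with $p+q$ odd, the component $[CS(\cE)]^{p,q}$ is given by the
periods $\int_\gamma CS^{p,q} \in W_q$ over smooth $p$-cycles $\gamma$.

\begin{proposition} \label{prop:CS}
These periods define an additive class with values in $\HH^p(X;W_q)$.
\end{proposition}

\begin{proof}
The $(1,0)$-parts of $\nabla$ and $\nabla^*$ are flat, so their curvatures have
only components of type $(1,1)$ and $(0,2)$. The $(p+1,q)$-component of
(\ref{eq:transgress}) is therefore
\[
d^{1,0} CS^{p,q} + d^{0,1} CS^{p+1,q-1} = 0.
\]
By Stokes' theorem, the period over a boundary is zero in $W_q$. Joining two
choices of $(h,\partial)$ over $X \times [0,1]$, we see that they give the same
periods. Naturality and additivity follow by taking pullbacks and direct sums
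of the choices.
\end{proof}

\begin{remark} \label{rem:coeff}
In \cite{L} the coefficients are taken in the subspace
$\overline{H}_q(\fB) \subset W_q$. Since $\HH^p(B;\overline{H}_q(\fB))$ injects
into $\HH^p(B;W_q)$, Theorem \ref{thm:main} gives the identity stated there. It
also passes to the quotient by the closure of the exact forms.

For $p > q+1$, equation (\ref{eq:transgress}) shows that the periods do lie in
$\overline{H}_q(\fB)$. For $p = q+1$ the larger space is needed in general.
Indeed, take $\fB = C^\infty(S^1)$, a nonconstant real $a \in \fB$, and the flat
connection $d + a\,dx$ on the trivial rank-one bundle over $\R/\Z$. The period
of $CS^{1,0}$ is $-2a$, which is not closed.
\end{remark}

\section{Scanning} \label{sec:scan}

We now attach a K-theory class of degree $N$ to any family of smooth domains in
$\R^N$. Fix $N \ge 1$ and put $I = [-2,2]$. Only the part of a domain near the
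cube $I^N$ will matter.

\subsection{Domains and Grids}

\begin{definition}
A family of domains over a space $Y$ is a continuous map
$y \mapsto \phi_y \in C^\infty(\R^N)$ such that $0$ is a regular value of every
$\phi_y$, together with a local system $\cE$ on
\[
V = \{(y,u) \in Y \times \R^N : \phi_y(u) \le 0\}.
\]
The family vanishes on $A \subset Y$ if $V$ is disjoint from $A \times I^N$.
\end{definition}

Here $C^\infty(\R^N)$ has the topology of locally uniform convergence of all
derivatives.

A \emph{grid} of size $\bn$ is a tuple $T = (T_1,\ldots,T_N)$, where
$T_i = (t_{i,0} \le \ldots \le t_{i,n_i})$ is a sequence of points of $I$,
called \emph{cuts}. A \emph{flat} of $T$ is an affine subspace of $\R^N$
obtained by setting some of the coordinates $u_i$, possibly none, equal to cuts
from $T_i$. Let $Y_T$ be the set of $y \in Y$ such that, for every flat $F$, the
function $\phi_y|_F$ and its differential have no common zero in $F \cap I^N$.
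This set is open because $I^N$ is compact.

Deleting and repeating cuts makes the spaces
\[
Y_{\bn} = \coprod_{T \text{ of size } \bn} Y_T
\]
into a multisimplicial space. Put
$\|Y_\bullet\| = |\bn \mapsto \simp(Y_{\bn})|$.

\begin{lemma} \label{lem:grids}
The projection $\|Y_\bullet\| \to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Define $Y_T$ in the same way for a partial grid $T = (T_1,\ldots,T_{i-1})$. For
the empty grid this gives $Y$. A flat uses at most one cut in each direction, so
\[
Y_{(T,T_i)} = \bigcap_{t \in T_i} Y_{(T,t)}.
\]
The open sets $Y_{(T,t)}$, $t \in I$, cover $Y_T$. To see this, take
$y \in Y_T$. For each flat $F$ of $T$, the zero set of $\phi_y|_F$ is a smooth
hypersurface of $F$ near $I^N$. By Sard's theorem, some $t \in I$ is a regular
value of the coordinate $u_i$ on each of these finitely many hypersurfaces.
Then $y \in Y_{(T,t)}$.

Thus for fixed $T$, the simplicial space $n_i \mapsto \coprod_{T_i} Y_{(T,T_i)}$
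is the ordered \v{C}ech complex of an open cover of $Y_T$. The nerve theorem
says that the homotopy colimit of such a complex maps by a weak equivalence to
the covered space (\cite[\S 4]{Se}, \cite[\S\S 2--3]{DI}). Apply this for
$i = N, N-1, \ldots, 1$ in turn.
\end{proof}

\subsection{The Scanning Class}

A \emph{box} of $T$ is a product $Q$ of intervals whose $i$-th factor has its
endpoints in $T_i$. The factors may be open, closed or half-open, and may be
single points or empty. Given $\sigma : \Delta^k \to Y_T$, pull $\cE$ back to
$\sigma^*V \cap (\Delta^k \times Q)$ and extend it by zero to a sheaf
$\cE_{\sigma,Q}$ on $\Delta^k \times \R^N$. Put
\[
C(\sigma,Q) = R\Gamma(\Delta^k \times \R^N, \cE_{\sigma,Q}).
\]
If a box $Q$ is the disjoint union of a relatively open box $Q'$ and a
relatively closed box $Q''$, we have an exact sequence
\begin{equation} \label{eq:exact}
0 \to C(\sigma,Q') \to C(\sigma,Q) \to C(\sigma,Q'') \to 0.
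\end{equation}

\begin{lemma} \label{lem:perfect}
The complex $C(\sigma,Q)$ is perfect, and every morphism of $\simp(Y_T)$ induces
a quasi-isomorphism on it.
\end{lemma}

\begin{proof}
Restoring the missing endpoints one at a time and using (\ref{eq:exact}), we may
assume that $Q$ is closed. It is then enough to show that
$V \cap (Y_T \times Q) \to Y_T$ is a fiber bundle whose fibers are compact
manifolds with corners.

This is the usual isotopy argument. Fix $y \in Y_T$ and put
$\Theta = Q \cap \phi_y^{-1}(0)$. Since $0$ is a regular value of $\phi_y$ on
every face of $Q$, the fiber over $y$ is a manifold with corners. For the same
reason, a partition of unity gives a vector field $\xi$ on $Q$, tangent to all
faces, with $\xi\phi_y = 1$ near $\Theta$. Its flow identifies a neighborhood of
$\Theta$ in $Q$ with $\Theta \times [-\epsilon,\epsilon]$.

For $y'$ near $y$, the function $\phi_{y'}$ has the same sign as $\phi_y$ outside
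$\Theta \times (-\epsilon/2,\epsilon/2)$, and it is strictly increasing along
each segment $\{u\} \times [-\epsilon,\epsilon]$. Its zero set in $Q$ is
therefore a graph over $\Theta$, depending continuously on $y'$. Sliding along
the segments gives a local trivialization.
\end{proof}

To a grid $T$ of size $\bn$ and a simplex $\sigma$ of $Y_T$, assign the diagram
\begin{equation} \label{eq:diagram}
(j_i,k_i)_{i=1}^N \longmapsto
C\Big(\sigma, \prod_{i=1}^N [t_{i,j_i}, t_{i,k_i})\Big).
\end{equation}
If $Q$ precedes $Q'$ in this diagram, then $Q \cap Q'$ is closed in $Q$ and open
in $Q'$. The arrow between them is induced by the sheaf map that is the identity
over $Q \cap Q'$ and zero elsewhere.

By (\ref{eq:exact}) and Lemma \ref{lem:perfect}, formula (\ref{eq:diagram})
defines contravariant functors $\simp(Y_{\bn}) \to wS_{\bn}\cP$. They commute
with deleting and repeating cuts, so they give a map
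$\|Y_\bullet\| \to \bK_N$. If the family vanishes on $A$, this map sends
$\|A_\bullet\|$ to the basepoint. Lemma \ref{lem:grids}, applied to $Y$ and to
$A$, now allows the following definition.

\begin{definition}
The scanning class $\scan(\phi,\cE) \in K_R^N(Y,A)$ is the class of the map
$(\|Y_\bullet\|,\|A_\bullet\|) \to (\bK_N,*)$.
\end{definition}

By construction, the scanning class is natural under maps of pairs. In
particular, a family over $Y \times [0,1]$ that vanishes on $A \times [0,1]$ has
the same class at both ends.

\subsection{Translates of a Compact Domain}

Put $J = [-3,3]$. Let $(f,\cE)$ be a family of domains over $B$ with
$V \subset B \times (-1,1)^N$. By the proof of Lemma \ref{lem:perfect}, with
$Q = I^N$, the projection $\varpi : V \to B$ is a fiber bundle. Consider the
family of translates $V_b - x$ over $Y = B \times J^N$. It is given by
\[
\phi_{b,x}(u) = f_b(x+u),
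\]
with $\cE$ pulled back by $(b,x,u) \mapsto (b,x+u)$, and it vanishes on
$A = B \times \partial J^N$.

\begin{proposition} \label{prop:compact}
The scanning class of this family is $\Sigma^N [R\varpi_*\cE]$.
\end{proposition}

\begin{proof}
We use only the cuts $\pm 2$. Put $J_{-2} = [-3,1)$ and $J_2 = (-1,3]$. The
domain $V_b - x$ lies in $\{u_i > -2\}$ if $x_i \in J_{-2}$, and in
$\{u_i < 2\}$ if $x_i \in J_2$. For a grid $T$ with all cuts in $\{-2,2\}$, put
\[
Y'_T = B \times \prod_{i=1}^N \ \bigcap_{t \in T_i} J_t.
\]
Over $Y'_T$, no flat other than $\R^N$ meets the domain, so $Y'_T \subset Y_T$.
These sets form a multisimplicial subspace $Y'_\bullet$ of $Y_\bullet$. Its
realization is $B \times \widetilde{J}^N$, where $\widetilde{J}$ is the double
mapping cylinder
\[
\widetilde{J} = (J_{-2} \times \{0\}) \cup
\big((J_{-2} \cap J_2) \times [0,1]\big) \cup (J_2 \times \{1\}).
\]
The part lying over $A$ is the set where some coordinate is one of the two
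endpoints $(-3,0)$ and $(3,1)$. Let
\[
\alpha : B \times \widetilde{J}^N \to B \times J^N, \qquad
\alpha' : B \times \widetilde{J}^N \to B \times [0,1]^N
\]
be the two projections.

On $Y'_\bullet$, a box occurring in (\ref{eq:diagram}) is either empty or equal
to $[-2,2)^N$. In the second case it contains all of $V_b - x$. Translation by
$x$ then gives a natural quasi-isomorphism from the corresponding entry to
$R\Gamma(\sigma_B^*V,\cE)$, where $\sigma_B$ is the projection of $\sigma$ to
$B$. Over $A$ every box is empty. Comparing with (\ref{eq:structure}), we obtain
the equality of relative classes
\[
\alpha^* \scan(\phi,\cE) = (\alpha')^* \Sigma^N [R\varpi_*\cE].
\]
Identify $[0,1]$ with $J$ by the increasing affine map. The two projections
$\widetilde{J} \to J$ are then homotopic relative to the endpoints, by a
straight-line homotopy, and they are equivalences of pairs. So the same holds
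for $\alpha$ and $\alpha'$, which proves the proposition.
\end{proof}

\section{Fiber Bundles} \label{sec:bundles}

We return to the smooth bundle $\pi : M \to B$. We first prove Theorem
\ref{thm:K}, then deal with the closed-image hypothesis, and finally deduce
Theorem \ref{thm:main}.

\subsection{Linearization}

Choose a fiberwise embedding $M \subset B \times (-1,1)^N$, with fiberwise
normal bundle $\nu \subset M \times \R^N$. Take $\rho \in (0,1)$ so small that
$(m,v) \mapsto m+v$ embeds the disk bundle $D\nu$ of radius $\rho$ in
$B \times (-1,1)^N$. Let $S\nu$ be the sphere bundle, let
$U = D\nu \setminus S\nu$ be the open tube, and let $r : U \to M$ be the
projection. Write $D \subset \R^N$ for the closed ball of radius $\rho$. We have
a collapse map and an inclusion,
\[
\frac{B \times J^N}{B \times \partial J^N}
\xrightarrow{\ \kappa\ } \frac{D\nu}{S\nu}
\xrightarrow{\ \iota\ } \frac{M \times D}{M \times \partial D}.
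\]
The Becker-Gottlieb transfer \cite{BG} is defined, in any cohomology theory, by
\begin{equation} \label{eq:transfer}
\Sigma^N \tr^* y = \kappa^* \iota^* \Sigma^N y.
\end{equation}

Fix a smooth function $\beta : [0,\infty) \to [-1,1]$ with $\beta(0) = -1$, with
$\beta' > 0$ on $[0,\rho^2)$, and with $\beta = 1$ on $[\rho^2,\infty)$. The
affine functions
\[
\ell_{m,v}(u) = \beta(|v|^2) + 2\beta'(|v|^2)\,\langle v,u \rangle,
\qquad (m,v) \in M \times D,
\]
together with the pullback of $\cE$ from $M$, form a family of domains. Indeed,
$\ell_{m,v}$ is constant only when $v = 0$ or $|v| = \rho$, and then it equals
$-1$ or $1$, respectively. The family vanishes on $M \times \partial D$. Let
\[
\lambda \in K_R^N(M \times D, M \times \partial D)
\]
be its scanning class. Note that $\lambda$ does not involve $\pi$ or the
embedding.

\begin{proposition} \label{prop:linear}
We have $\Sigma^N [R\pi_*\cE] = \kappa^* \iota^* \lambda$.
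\end{proposition}

\begin{proof}
Define $f : B \times \R^N \to [-1,1]$ by $f(m+v) = \beta(|v|^2)$ on $D\nu$ and
$f = 1$ elsewhere. Then $U = \{f < 1\}$. The fiberwise gradient of $f$ at $m+v$
is $2\beta'(|v|^2)\,v$, so the only critical values of $f_b$ are $\pm 1$. For
$(b,x,s) \in B \times J^N \times [0,1]$, put
\begin{equation} \label{eq:deform}
\phi_{b,x,s}(u) = f_b(x) + \int_0^1 (df_b)_{x + \tau s u}(u) \, d\tau.
\end{equation}
We check that $0$ is a regular value of $\phi_{b,x,s}$, and that
\begin{equation} \label{eq:intube}
\phi_{b,x,s}(u) \le 0 \quad \Longrightarrow \quad (b, x+su) \in U.
\end{equation}
For $s > 0$ we have
\[
s\,\phi_{b,x,s}(u) = f_b(x+su) - (1-s) f_b(x).
\]
Both claims follow, since $|(1-s)f_b(x)| < 1$. For $s = 0$ the function is
$f_b(x) + (df_b)_x(u)$. If it is constant, it equals $\pm 1$, and if
$(b,x) \notin U$, it equals $1$. Again both claims follow.

By (\ref{eq:intube}), we can pull $\cE$ back along
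$(b,x,s,u) \mapsto r(b,x+su)$. This makes (\ref{eq:deform}) a family of domains.
If $x \in \partial J^N$ and $u \in I^N$, then $x + su \notin (-1,1)^N$. So by
(\ref{eq:intube}), the family vanishes on $B \times \partial J^N \times [0,1]$.
Its scanning classes at $s = 1$ and $s = 0$ are therefore equal.

At $s = 1$ we have $\phi_{b,x,1}(u) = f_b(x+u)$. The domain $\{f \le 0\}$ is a
disk bundle over $M$, so restriction to $M$ is a quasi-isomorphism on fiberwise
cochains. By Proposition \ref{prop:compact}, the scanning class is
$\Sigma^N [R\pi_*\cE]$.

At $s = 0$ the family vanishes on the whole complement of $U$. By naturality and
excision, its class is $\kappa^*$ of the class of its restriction to
$(D\nu,S\nu)$. At the point $m+v$ of $D\nu$, the function is $\ell_{m,v}$ and the
local system has fiber $\cE_m$. So this restriction is the pullback by $\iota$ of
the family defining $\lambda$, and the scanning class is
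$\kappa^*\iota^*\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Apply Proposition \ref{prop:linear} to the identity bundle $M \to M$, whose
fiber is a point. Embed it as $M \times \{0\} \subset M \times \R^N$, and use the
same $\rho$ and $\beta$, so that $\lambda$ is unchanged. For this bundle $\iota$
is the identity and $\kappa$ is the standard degree-one identification of two
models of the suspension. Hence $\lambda = \Sigma^N[\cE]$. Now apply the
proposition to $\pi$ and compare with (\ref{eq:transfer}).
\end{proof}

\subsection{Fiberwise Cohomology}

Take $R = \fB$ again. We give spaces of smooth forms the $C^\infty$ topology.

\begin{proposition} \label{prop:projective}
Let $\cE$ be a local system on a closed manifold $Z$, and put
$\overline{\cE} = \Lambda \otimes_{\fB} \cE$. If the differential on
$\Omega(Z;\overline{\cE})$ has closed image, then $\HH^*(Z;\cE)$ is a finitely
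generated projective $\fB$-module.
\end{proposition}

\begin{proof}
Take a finite good cover of $Z$ with a subordinate partition of unity
$\{\psi_\alpha\}$. The alternating \v{C}ech complex $(C,\delta)$ of $\cE$ is a
finitely generated projective $\fB$-module, and it computes $\HH^*(Z;\cE)$. The
\v{C}ech complex of $\overline{\cE}$ is
$\overline{C} = \Lambda \otimes_{\fB} C$. The de Rham-Weil map
\[
\overline{C} \to \Omega(Z;\overline{\cE}), \qquad
c \mapsto \sum c_{\alpha_0 \ldots \alpha_k} \, \psi_{\alpha_0} \,
d\psi_{\alpha_1} \wedge \ldots \wedge d\psi_{\alpha_k},
\]
is a continuous quasi-isomorphism. A limit of coboundaries in $\overline{C}$ is a
cocycle. It maps to a limit of exact forms, which is exact by hypothesis. So it
is itself a coboundary, and $\delta\overline{C}$ is closed.

Write $C$ as a direct summand of $\fB^n$ and extend $\delta$ by zero to a matrix
$a \in M_n(\fB)$. We use two standard facts.
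\begin{enumerate}
\item Since $a$ has closed image on $\Lambda^n$, the point $0$ is not an
accumulation point of the spectrum of $a^*a$ in $M_n(\Lambda)$
\cite[Theorem 15.3.8]{WO}.
\item The algebra $M_n(\fB)$ is closed under the holomorphic functional calculus
of $M_n(\Lambda)$ \cite{Sc}.
\end{enumerate}
Let $\chi(z)$ equal $0$ near $0$ and $1/z$ near the rest of the spectrum. Then
$g = \chi(a^*a)\,a^*$ lies in $M_n(\fB)$. We have $aga = a$, because
$(a - aga)^*(a - aga) = 0$ by the functional calculus.

Hence $\delta C$ is a direct summand of $\fB^n$. In particular it is projective,
so $\ker\delta$ is a direct summand of $C$. Also $\delta C$ is a direct summand
of $\ker\delta$. Thus $\ker\delta/\delta C$ is finitely generated and projective.
\end{proof}

\subsection{The Index Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:projective}. Fix $p > q$ with $p+q$
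odd, and write $c = [CS]^{p,q}$. By Propositions \ref{prop:CS} and
\ref{prop:stable}, $c$ is induced by a map of spectra $\widehat{c}$. Such a map
commutes with the transfer. Lemma \ref{lem:truncate} and Theorem \ref{thm:K} give
\[
\sum_i (-1)^i \, c\big(\HH^i(Z;\cE|_Z)\big)
= \widehat{c}\,[R\pi_*\cE]
= \widehat{c}\,\tr^*[\cE]
= \tr^* c(\cE).
\]
It remains to recall that in ordinary cohomology
$\tr^* y = \int_Z e(TZ) \cup y$; compare \cite[\S 4]{BG}. Indeed, $\iota$ is
induced by the inclusion of $\nu$ in $\nu \oplus TZ = M \times \R^N$. So
$\iota^*\Sigma^N y$ is the image of $e(TZ) \cup y$ under the Thom isomorphism of
$\nu$, with coefficients twisted by the orientation bundle of $TZ$. Composing
the Thom isomorphism with $\kappa^*$ gives the suspension of integration over
the fiber.
\end{proof}

\end{document}
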